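\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Reflexivity of Banach $C(K)$-modules]{Reflexivity of Banach $C(K)$-modules via convex combinations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kitover and Orhon that a finitely generated Banach $C(K)$-module is reflexive as soon as none of its cyclic subspaces contains $l^1$ or $c_0$. The proof works with convex combinations of a single bounded sequence. It needs neither the theory of Banach lattices nor an analysis of the bidual of the module.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact Hausdorff space. The scalars may be real or complex. A \textbf{Banach $C(K)$-module} is a Banach space $X$ together with a bounded unital homomorphism $m$ from $C(K)$ into the bounded operators on $X$. We write $av$ for $m(a)v$. After passing to the equivalent norm $\sup_{\|a\|\le1}\|av\|$, we may assume that $\|av\|\le\|a\|\,\|v\|$. The closure of $C(K)x_1+\dots+C(K)x_n$ is denoted by $X(x_1,\dots,x_n)$. The subspaces $X(x)$ are called \textbf{cyclic}, and $X$ is \textbf{finitely generated} if it equals some $X(x_1,\dots,x_n)$. A \emph{copy} of a Banach space is a closed subspace isomorphic to it, and $X'$ is the dual of $X$.

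Lozanovsky proved that a nonreflexive Banach lattice contains a copy of $l^1$ or of $c_0$, and Lotz showed that the copy can be taken to be a sublattice (see \cite[2.4.15]{MN}). Our aim is a simpler proof of the following extension to modules.

\begin{theorem}[Kitover and Orhon \cite{KO}]\label{t1}
For a finitely generated Banach $C(K)$-module $X$ the following conditions are equivalent.
\begin{enumerate}
\item $X$ is reflexive.
\item $X$ contains no copy of $l^1$ and no copy of $c_0$.
\item $X'$ contains no copy of $l^1$.
\item No cyclic subspace of $X$ contains a copy of $l^1$ or of $c_0$.
\item All cyclic subspaces of $X$ are reflexive.
\end{enumerate}
\end{theorem}

Some finiteness assumption is needed, as James's space \cite{J} shows when $K$ is a point. The substance of the theorem is that (4) implies (1).

The proof in \cite{KO} passes to a Bade complete Boolean algebra of projections and represents a cyclic quotient of $X$ as a Banach lattice. It then applies Lotz's theorem and lifts lattice copies of $l^1$ and $c_0$ back to $X$. The closest later work is that of Freeman, Hu, Liu and Shen \cite[Sections 2 and 3]{FHLS}, whose results on projection-valued measures in real Banach spaces give another proof that (2) implies (1). They study the normal part of the bidual, which also appears in \cite{KO2}. They localize its elements by the theorems of Rybakov and Radon--Nikod\'ym, and show that localization is a three-space property. They then treat the shrinking and the boundedly complete properties separately, the former by Rosenthal's $l^1$ theorem.

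The proof below uses none of these tools. We take convex combinations of a bounded sequence until its coefficients along the last generator are pointwise bounded. Multiplication by one strictly positive function then makes the sequence relatively weakly compact. A single gliding hump, which serves for $l^1$ and $c_0$ at once, removes that function.

The induction on the number of generators, and the device of placing a disjoint sequence in one cyclic subspace, are taken from \cite{KO}. Lemma~\ref{L1} is a known weak form of Koml\'os's theorem \cite{Ko}, with essentially the proof of Delbaen and Schachermayer \cite[Lemma A1.1]{DeS}. Testing weak compactness on convex combinations is familiar from \cite{DRS}. The gliding hump is of the kind used in \cite{J} and \cite{KP}, and a related one occurs in \cite{KO2}. The contribution here is the reduction of Theorem~\ref{t1} to Lemmas \ref{L1} and \ref{L3}.

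\section{Preliminaries}

Besides basic measure theory and the standard facts on weak compactness, including the theorems of Mazur and Eberlein--\v Smulian, we use three classical results.

\begin{itemize}
\item[(P)] (Pe\l czy\'nski; \cite[VI.2.15]{DU}.) Every bounded operator from $C(K)$ into a Banach space with no copy of $c_0$ is weakly compact.
\item[(J)] (James \cite{J}; \cite[1.c.12]{LT}.) A Banach space with an unconditional basis and no copy of $l^1$ or $c_0$ is reflexive.
\item[(S)] (\v Smulian; \cite[V.6.2]{DS}.) A Banach space is reflexive if every decreasing sequence of nonempty bounded closed convex subsets has a common point.
\end{itemize}

Call $(w_j)$ an \textbf{averaging} of $(v_j)$ if $w_j\in\co\{v_i:i\ge j\}$ for every $j$, where $\co$ denotes the convex hull. Subsequences are averagings, and an averaging of an averaging is again one. We apply (S) in the following form.

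\begin{itemize}
\item[(S$'$)] If every bounded sequence in a dense subspace $D$ of $X$ has a weakly convergent averaging, then $X$ is reflexive.
\end{itemize}
Indeed, given sets $C_1\supset C_2\supset\cdots$ as in (S), choose $v_j\in D$ with $\dist(v_j,C_j)<1/j$. Any averaging satisfies the same inequalities, so its weak limit belongs to every $C_j$.

\begin{lemma}\label{L1}
Let $\lambda$ be a finite positive measure, and let $g_j$ be measurable functions with values in $[0,\infty)$ and $\sup_j\int g_j\,d\lambda<\infty$. Then some averaging $(h_j)$ of $(g_j)$ satisfies $\sup_jh_j<\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Let $s_j$ be the infimum of $\int e^{-2h}\,d\lambda$ over $h\in\co\{g_i:i\ge j\}$. These numbers increase to a finite limit $s$. Choose an averaging $(h_j)$ with $\int e^{-2h_j}\,d\lambda\to s$. For $i\ge j$ the function $(h_i+h_j)/2$ is admissible for $s_j$, so
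\[
\int(e^{-h_i}-e^{-h_j})^2\,d\lambda\le\int e^{-2h_i}\,d\lambda+\int e^{-2h_j}\,d\lambda-2s_j\longrightarrow0\qquad(j\to\infty).
\]
Thus $(e^{-h_j})$ converges in $L^2(\lambda)$, and a subsequence of $(h_j)$ converges almost everywhere in $[0,\infty]$. The limit is finite almost everywhere by Fatou's lemma, so this subsequence is as required.
\end{proof}

\emph{In the rest of this section $X$ is any Banach $C(K)$-module satisfying} (4). We recall how the action extends to bounded Borel functions. For $v\in X$ and $f\in X'$ let $\mu_{v,f}$ be the regular Borel measure representing $a\mapsto f(av)$, so that $\|\mu_{v,f}\|\le\|v\|\,\|f\|$. By (P), the operator $a\mapsto av$ from $C(K)$ to $X(v)$ is weakly compact. Its second adjoint therefore assigns to each bounded Borel function $b$ a vector $bv\in X(v)$ with
\begin{equation}\label{e1}
f(bv)=\int b\,d\mu_{v,f}\qquad(f\in X'),
\end{equation}
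and the set $\{bv:|b|\le1\}$ is relatively weakly compact. The map $(b,v)\mapsto bv$ is bilinear, and $\|bv\|\le\|v\|\sup|b|$. Applying \eqref{e1} to $f\circ m(a)$, $a\in C(K)$, gives $\mu_{bv,f}=b\,\mu_{v,f}$, whence $b_1(b_2v)=(b_1b_2)v$. Closed submodules are invariant under this action, since $bv\in X(v)$. Finally, by \eqref{e1} the vector measure $A\mapsto\chi_Av$ is weakly countably additive, so it is countably additive in norm by the Orlicz--Pettis theorem.

A sequence $(u_k)$ in $X$ is \textbf{disjoint} if $u_k=\chi_{A_k}u_k$ for some pairwise disjoint Borel sets $A_k$.

\begin{lemma}\label{L2}
The closed linear span of a disjoint sequence is reflexive.
\end{lemma}

\begin{proof}
Discard the zero terms. Multiplication by $\sum\theta_k\chi_{A_k}$, where $|\theta_k|\le1$, shows that $\|\sum\theta_kt_ku_k\|\le\|\sum t_ku_k\|$ for finite sums. So $(u_k)$ is an unconditional basis of its closed span. Put $u=\sum2^{-k}u_k/\|u_k\|$. Each $u_k$ is a multiple of $\chi_{A_k}u$, so the closed span lies in $X(u)$. Now apply (4) and (J).
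\end{proof}

\begin{lemma}\label{L3}
Let $(v_j)$ be bounded in $X$. Suppose that $\{cv_j:j\ge1\}$ is relatively weakly compact for some Borel function $c:K\to(0,1]$. Then $(v_j)$ has a weakly convergent averaging.
\end{lemma}

\begin{proof}
By the Eberlein--\v Smulian and Mazur theorems we may pass to an averaging for which $cv_j$ converges in norm, say to $u$. Let $p_r$ be the characteristic function of $\{c>1/r\}$, and put $w_r=(p_r/c)u$. In norm,
\[
p_rv_j\to w_r\quad(j\to\infty),\qquad p_rv_j\to v_j\quad(r\to\infty).
\]
Starting from $r_1=1$, choose $j_1,r_2,j_2,r_3,\dots$ in turn, with $(j_k)$ and $(r_k)$ strictly increasing, so that
\[
\|p_{r_k}v_{j_k}-w_{r_k}\|<1/k,\qquad\|v_{j_k}-p_{r_{k+1}}v_{j_k}\|<1/k.
\]
With $d_k=(p_{r_{k+1}}-p_{r_k})v_{j_k}$ we obtain
\[
\|v_{j_k}-w_{r_k}-d_k\|<2/k.
\]
Both $(w_r)$ and $(d_k)$ are bounded by $\sup_j\|v_j\|$. The sequence $(d_k)$ is disjoint, and the $w_r$ lie in the span of the disjoint sequence $(w_{r+1}-w_r)$, since $w_1=0$. By Lemma~\ref{L2} each of the two sequences lies in a reflexive subspace. Hence a subsequence of $(v_{j_k})$ converges weakly.
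\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{t1}]
The implications (1)$\Rightarrow$(3), (2)$\Rightarrow$(4) and (1)$\Rightarrow$(5)$\Rightarrow$(4) are immediate. For (3)$\Rightarrow$(2), let $Z\subset X$ be a copy of $c_0$ or $l^1$. Then $Z'$ is isomorphic to $l^1$ or $l^\infty$, so it contains a sequence equivalent to the unit vector basis of $l^1$. Norm preserving extensions of these functionals are bounded and keep the lower $l^1$ estimate, so they span a copy of $l^1$ in $X'$.

It remains to prove (4)$\Rightarrow$(1). Let $X=X(x_1,\dots,x_n)$ satisfy (4). We may assume that $X$ is separable. Indeed, any sequence in $X$ lies in the closure $X_0$ of $\mathcal Ax_1+\dots+\mathcal Ax_n$ for some separable closed unital self-adjoint subalgebra $\mathcal A\cong C(K_0)$ of $C(K)$. This $X_0$ is a separable finitely generated $C(K_0)$-module satisfying (4), and $X$ is reflexive if every such $X_0$ is.

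We argue by induction on $n$, the case $n=0$, $X=\{0\}$, being trivial. Put $x=x_n$ and $Y=X(x_1,\dots,x_{n-1})$. By the induction hypothesis $Y$ is reflexive. Since $X/Y$ is separable, there are $f_k$ in the unit ball of $X'$ with $Y=\bigcap_k\ker f_k$. Set
\[
\lambda=\sum_{k\ge1}2^{-k}|\mu_{x,f_k}|.
\]
For $y\in Y$ we have $\mu_{y,f_k}=0$, so $a\,\mu_{x,f_k}=\mu_{ax+y,f_k}$. Taking total variations gives
\begin{equation}\label{e2}
\int|a|\,d\lambda\le\|ax+y\|\qquad(a\in C(K),\ y\in Y).
\end{equation}
Also, if $\lambda(N)=0$, then $f_k(\chi_Nx)=\mu_{x,f_k}(N)=0$ for all $k$, so $\chi_Nx\in Y$.

Let $v_j=a_jx+y_j$ be a bounded sequence in the dense subspace $C(K)x+Y$. By \eqref{e2}, Lemma~\ref{L1} applies to $(|a_j|)$. Forming the same convex combinations of the $v_j$, $a_j$ and $y_j$, we may assume that $N=\{\sup_j|a_j|=\infty\}$ is $\lambda$-null. Then $a_j\chi_Nx\in Y$, and we absorb this vector into $y_j$. Now the $a_j$ are bounded Borel functions whose supremum in modulus is finite everywhere. Put
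\[
c=\Bigl(1+\sup_j|a_j|\Bigr)^{-1},\qquad\text{so that}\qquad cv_j=(ca_j)x+cy_j,\quad|ca_j|\le1 .
\]
The vectors $(ca_j)x$ lie in the relatively weakly compact set $\{bx:|b|\le1\}$. The vectors $cy_j$ are therefore bounded, and they lie in the reflexive space $Y$. Thus $\{cv_j\}$ is relatively weakly compact. By Lemma~\ref{L3}, $(v_j)$ has a weakly convergent averaging, and by (S$'$), $X$ is reflexive.
\end{proof}

\begin{remark}
Lozanovsky's theorem was not used, and it follows from the case $n=1$. Every sequence in a Banach lattice lies in the closure of a principal ideal, which is a cyclic $C(K)$-module by Kakutani's representation theorem.
\end{remark}

\section{Boolean algebras of projections of finite multiplicity}

Kitover and Orhon also prove that (1)--(5) are equivalent when $X$ carries a Bade complete Boolean algebra of projections of finite multiplicity \cite[Corollary 1 and Theorem 2]{KO}. In that setting the projections are the idempotents of an algebra $C(K)$ acting on $X$, and increasing nets of them converge strongly to their suprema. Finite multiplicity means that there is a disjoint family of idempotents $e_\alpha$, with supremum $1$, such that each $e_\alpha X$ is finitely generated. The spaces $e_\alpha X$ then span a dense subspace, and this is all that we need.

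\begin{theorem}\label{t2}
Let $X$ be a Banach $C(K)$-module, and let $(e_\alpha)$ be pairwise disjoint idempotents in $C(K)$. Suppose that each $e_\alpha X$ is finitely generated and that the linear span $D$ of these spaces is dense in $X$. Then conditions \textup{(1)--(5)} of Theorem~\ref{t1} are equivalent.
\end{theorem}

\begin{proof}
Only the proof of (4)$\Rightarrow$(1) used finite generation. Assume (4), so that each $e_\alpha X$ is reflexive by Theorem~\ref{t1}. A bounded sequence $(v_j)$ in $D$ lies in the span of countably many of these spaces, say $e_1X,e_2X,\dots$. Let $c$ be equal to $2^{-k}$ on $\{e_k=1\}$, and to $1$ off the union of these sets. Then $cv_j=Tv_j$, where $T=\sum2^{-k}m(e_k)$. The operator $T$ is weakly compact, being a norm convergent sum of operators with reflexive ranges. Lemma~\ref{L3} and (S$'$) show that $X$ is reflexive.
\end{proof}

\end{document}
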